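\documentclass[12pt]{amsart}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\el}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Sandwiches and diamond distances]{Sandwiches and diamond distances\\ in thin Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an infinite-dimensional thin Lie algebra with second diamond $L_k$, where $k>5$.
Mattarei proved that $[Lyy]=0$ for suitable generators $x,y$.
In odd characteristic $p$, where $k$ equals $q$ or $2q-1$ for a power $q$ of $p$, we prove that
$[Lyx^iy]=0$ for all $i\le q-4$, but not for $i=q-3$.
There is exactly one exception for each $q=3^n\ge 9$, and we construct it.
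For $k=2q-1$ we also prove two conjectures of Avitabile and Mattarei:
we determine the possible distances between consecutive diamonds,
and we complete the classification of these algebras in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graded Lie algebra $L=\bigoplus_{i\ge 1}L_i$, over a field $\F$ of characteristic $p$, is called {\em thin}
if $\dim(L_1)=2$ and $[zL_1]=L_{i+1}$ whenever $0\neq z\in L_i$.
The latter condition is the {\em covering property}.
It bounds the dimension of each component by two, and the components attaining the bound are the {\em diamonds}.
Throughout, thin Lie algebras are infinite-dimensional and have at least two diamonds, and $L_k$ denotes the second one.
The {\em distance} between two diamonds is the difference of their degrees.
Lie products are left-normed, and $[ab^i]$ stands for $[ab\cdots b]$ with $i$ copies of $b$.

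If $p\neq 2$ then $L/L^k$ is metabelian~\cite{CJ}, but this may fail for $p=2$~\cite{AJM}.
When $L/L^k$ is metabelian and $k>5$, the characteristic is positive and $k$ equals $q$ or $2q-1$ for a power $q$ of $p$,
with $k=q$ occurring only for odd $p$, see~\cite{AJ,Mat:chains}.
Whenever $k>3$ we fix a basis $x,y$ of $L_1$ with $[yxy]=0$.

Mattarei proved in~\cite{Mat:sandwich} that $[Lyy]=0$ if $k>5$.
In odd characteristic this makes $y$ a sandwich element in Kostrikin's sense, and so $[Lyxy]=0$ as well.
We determine how many copies of $x$ can be placed between the two copies of $y$.

\begin{theorem}\label{thm:main}
Let $L$ be a thin Lie algebra with second diamond $L_k$, where $k>5$, and if $p=2$ assume that $L/L^k$ is metabelian.
Write $k=q$ or $k=2q-1$, with $q$ a power of $p$.
Then
\[
[Lyx^iy]=0\qquad\text{for $0\le i\le q-4$,}
\]
and $[Lyx^{q-3}y]\neq 0$ if $p$ is odd, apart from exactly one algebra $E(q)$ for each power $q\ge 9$ of $p=3$.
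The diamonds of $E(q)$ have degrees $1$ and $q+j(q-3)$ for $j\ge 0$,
and the least $i$ with $[E(q)yx^iy]\neq 0$ is $q-5$.
\end{theorem}

One case of Theorem~\ref{thm:main} is known.
The thin Lie algebras with $k=q>5$ and $p>3$ are the {\em Nottingham algebras}.
For them the assertion follows from the work of Avitabile and Mattarei on diamond distances~\cite{AM:distances},
and they have recently been classified by Avitabile, Caranti and Mattarei~\cite{ACM}.
The new cases are $k=2q-1$, and $k=q$ in characteristic three,
where $E(q)$ shows that the distance theorem of~\cite{AM:distances} fails.
Our proof also settles the borderline case $k=p=5$, see Remark~\ref{rem:five}.

For $k=2q-1$ we obtain much more.
Let $L_m$ be a diamond of such an algebra, with $m>1$, and let $w$ span $L_{m-1}$.
Following~\cite{CM}, one says that $L_m$ {\em has a type} if $[wyy]=0=[wxy]+[wyx]$.
The type is $\infty$ if $[wxx]=0$, and is $\lambda\in\F^\ast$ if $[wyx]=\lambda[wxx]$.
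(We make no use of fake diamonds.)
In~\cite[Sections~2 and~3]{AM:finite} Avitabile and Mattarei posed the first two assertions of our next result as open questions,
and conjectured the third.

\begin{theorem}\label{thm:distances}
Let $L$ be a thin Lie algebra with second diamond $L_{2q-1}$, where $q\ge 3$ is a power of $p$,
and if $p=2$ assume that $L/L^{2q-1}$ is metabelian.
Then $L$ has infinitely many diamonds, and the following hold.
\begin{itemize}
\item[(a)] Every diamond past $L_1$ has a type.
\item[(b)] Every component which is not a diamond, and does not immediately precede one, is centralized by $y$.
\item[(c)] The distance between consecutive diamonds is $2q-1$, or $2q-1-p^r$ with $1\le p^r\le q$.
\end{itemize}
\end{theorem}

They also conjectured the following classification, in~\cite[Section~1]{AM:finite}.

\begin{theorem}\label{thm:classification}
Let $L$ be a thin Lie algebra of odd characteristic $p$ with second diamond $L_{2q-1}$, where $q\ge 3$ is a power of $p$.
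Then one of the following holds.
\begin{itemize}
\item[(a)] All diamonds past $L_1$ have type $\infty$, and $L$ is a maximal subalgebra, with a new grading,
of a graded Lie algebra of maximal class with two distinct two-step centralizers.
\item[(b)] For some $s\ge 0$, the algebra $L$ is the unique one whose diamonds past $L_1$ have degrees $j(q-1)+1$,
for $j\ge 2$ with $j\not\equiv 1\pmod{p^{s+1}}$,
and, for suitable generators, have type $r$ if $j=rp^s+1$ and type $\infty$ otherwise.
\end{itemize}
\end{theorem}

The algebras listed were constructed in~\cite{CM,AM:mixed}.
An algebra with a diamond of finite type was known to fall under~(b) provided the diamonds up to the earliest such one are regularly spaced,
and removing that assumption was identified in~\cite{AM:finite} as the main obstacle to a classification.
We remove it in Section~\ref{sec:finite}.
Sections~\ref{sec:strings} and~\ref{sec:minus} prove Theorem~\ref{thm:distances},
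and Section~\ref{sec:nott} completes the proof of Theorem~\ref{thm:main}.

\section{Strings in thin Lie algebras}\label{sec:strings}

In this section $L$ is any thin Lie algebra with $\dim(L_3)=1$.
We write maps on the right, and set $X=\ad x$, $Y=\ad y$, $y_i=[yx^i]$, and
\begin{equation}\label{eq:Jacobi}
Y_i=\ad y_i=\sum_{j=0}^i(-1)^j\binom{i}{j}X^jYX^{i-j}.
\end{equation}
If $q$ is a power of $p$, then in $\F$ we have $(-1)^j\binom{q-1}{j}=1$ for $0\le j<q$,
and $(-1)^j\binom{2q-1}{j}=-1$ for $q\le j<2q$.
Also, if $0<\sigma<q$ is a multiple of $p$, and $\pi$ is the highest power of $p$ dividing $\sigma$, then Lucas' theorem gives
\begin{equation}\label{eq:Lucas}
\binom{2q-2-\pi}{\sigma-\pi}\equiv\binom{q-1-\pi}{\sigma-\pi}\not\equiv 0\pmod p.
\end{equation}

We cut $L$ into {\em strings} $e_n,e_nX,e_nX^2,\ldots$, starting from $e_0=y$, $t_0=x$ and $d_0=1$.
Suppose $0\neq e_n\in L_{d_n}$ satisfies $e_nY=0$.
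Let $\ell_n\ge 2$ be least such that $e_nX^{\ell_n-1}Y\neq 0$.
If there is no such integer we set $\ell_n=\infty$ and stop.
By the covering property, $e_nX^j$ spans $L_{d_n+j}$ for $0<j<\ell_n$.
If $\ell_n$ is finite, set
\[
d_{n+1}=d_n+\ell_n,\quad w_{n+1}=e_nX^{\ell_n-1},\quad e_{n+1}=w_{n+1}Y,\quad t_{n+1}=w_{n+1}X.
\]
Then $e_{n+1}$ and $t_{n+1}$ span $L_{d_{n+1}}$.
As in~\cite{Mat:sandwich}, the element $u=e_nX^{\ell_n-2}$ satisfies $0=[u[xyy]]=[uxyy]=e_{n+1}Y$, and so the construction can continue.
Since $e_nX$ spans $L_{d_n+1}$, there are scalars $\alpha_n,\beta_n$ with
\[
t_nX=\alpha_ne_nX,\qquad t_nY=\beta_ne_nX.
\]
In particular, $\alpha_0=0$ and $\beta_0=-1$.
If $\beta_n\neq 0$ then $t_n$ and $e_n$ are independent.
If $\beta_n=0$ then $t_n-\alpha_ne_n$ is central, and hence zero.
Thus, the diamonds are precisely the components $L_{d_n}$ with $\beta_n\neq 0$.
The data $(\ell_n,\alpha_n,\beta_n)$ describe the action of the generators, and so determine $L$ up to isomorphism.

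Let $\theta(L)$ be the least $i$ with $[Lyx^iy]\neq 0$.
Because $[Ly]$ is spanned by the elements $e_n$ for $n\ge 1$ and $\beta_ne_nX$ for $n\ge 0$, we have
\begin{equation}\label{eq:theta}
\theta(L)=\min_n\theta_n,\qquad\text{where }
\theta_n=\begin{cases}\ell_n-2&\text{if $\beta_n\neq 0$,}\\ \ell_n-1&\text{if $\beta_n=0$.}\end{cases}
\end{equation}

\begin{lemma}\label{lemma:cross}
Let $n\ge 1$ and $0\le a<\ell_{n-1}$, and let $u=e_{n-1}X^{\ell_{n-1}-1-a}$, so that $uX^a=w_n$.
Then for $a\le i<a+\ell_n$ we have
\[
uY_i=(-1)^a\left(\binom{i}{a}-\beta_n\binom{i}{a+1}\right)e_nX^{i-a}.
\]
\end{lemma}

\begin{proof}
These are the terms $j=a$ and $j=a+1$ of~\eqref{eq:Jacobi}.
The earlier terms vanish by the definition of $\ell_{n-1}$.
For $a+2\le j\le i$ the element $uX^j=\alpha_ne_nX^{j-a-1}$ is killed by $Y$, because $j-a-1\le\ell_n-2$.
\end{proof}

For $0\le i\le\ell_0-2$ we have $[y_iy]=0$, and hence $Y_iY=YY_i$.
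These relations restrict every later string.

\begin{lemma}\label{lemma:relations}
Let $n\ge 1$, and suppose $\ell=\ell_n<\ell_0$. The following hold in $\F$.
\begin{itemize}
\item[(a)] $\binom{i}{\ell-1}=\beta_n\binom{i}{\ell-2}$ for $\ell\le i\le\min(\ell_0,\ell+\ell_{n-1})-2$.
\item[(b)] $\beta_n(\ell-1)=1+(-1)^\ell$.
\item[(c)] If $p\neq 2$ and $\beta_n\neq 0$, then $\ell$ is even and $2\beta_{n+1}=\ell-1$.
\end{itemize}
\end{lemma}

\begin{proof}
With $a=i-\ell+1$, Lemma~\ref{lemma:cross} gives
$uY_iY=(-1)^a\bigl(\binom{i}{\ell-1}-\beta_n\binom{i}{\ell-2}\bigr)e_{n+1}$.
If $i\ge\ell$ then $uY=0$, and (a) follows.
If $i=\ell-1$ then $uYY_i=e_nY_{\ell-1}=(-1)^{\ell-1}e_{n+1}$, and (b) follows.

For (c), comparing $t_nY_{\ell-2}Y=\beta_ne_{n+1}$ with $t_nYY_{\ell-2}=(-1)^\ell\beta_ne_{n+1}$ shows that $\ell$ is even.
Then
\[
t_nY_{\ell-1}Y=(\beta_nt_{n+1}-\alpha_ne_{n+1})Y=\beta_n\beta_{n+1}e_{n+1}X,
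\]
while $t_nYY_{\ell-1}=\beta_ne_nXY_{\ell-1}=\beta_n(\ell-1-\beta_{n+1})e_{n+1}X$ by Lemma~\ref{lemma:cross}.
\end{proof}

The second step of the next proof is the argument of~\cite[Proposition~3.1]{AM:finite}, where the diamond was assumed to have a type.
The first step makes that assumption unnecessary.

\begin{cor}\label{cor:gap}
If $q<\ell_0$ is a power of $p$, then $\ell_n\ge q-1$ for all $n$.
Hence $[Lyx^iy]=0$ for $0\le i\le q-4$.
\end{cor}

\begin{proof}
Suppose $n$ is minimal with $\ell=\ell_n\le q-2$.
Then Lemma~\ref{lemma:relations}(a) applies with $i=q-1$ and with $i=q-2$.
The former yields $\beta_n=-1$.
The latter then reads $\binom{q-1}{\ell-1}=0$, which is false.
The last assertion follows from~\eqref{eq:theta}.
\end{proof}

\begin{rem}
Corollary~\ref{cor:gap} also applies to the algebras of characteristic two with $L/L^k$ not metabelian, which Theorem~\ref{thm:main} omits.
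We do not claim that its bound is optimal for them.
\end{rem}

From now on $L/L^k$ is metabelian.
Then $y$ centralizes $L_2,\ldots,L_{k-2}$, whence $\ell_0=k-1$.
Writing $k=2c+1$, and applying Lemma~\ref{lemma:cross} with $a=c-1$ to $0=[y_cy_c]=y_cY_c$, we find
\begin{equation}\label{eq:beta1}
\beta_1=c.
\end{equation}

\section{Second diamond in degree $2q-1$}\label{sec:minus}

Let $L$ be as in Theorem~\ref{thm:distances}.
Then $\ell_0=2q-2$, and $\ell_n\ge q-1$ for all $n$ by Corollary~\ref{cor:gap}.
Long strings are out of reach of Lemma~\ref{lemma:relations}, and we need one more relation.
Since $y_{2q-1}=t_1X=\alpha_1[yx^{2q-3}yx]$, the operator $Y_{2q-1}$ is a linear combination
of words of length $2q$ in $X$ and $Y$ which contain $Y$ exactly twice.
We call these {\em double words}.

\begin{proof}[Proof of Theorem~\ref{thm:distances}]
It suffices to prove, for all $n\ge 1$, that $\beta_n=-1$ and that $\ell_n$ has one of the values in~(c).
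We have $\beta_1=-1$ by~\eqref{eq:beta1}.
Assuming $\beta_n=-1$, we determine $\ell=\ell_n$ and then show that $\beta_{n+1}=-1$.

If $\ell=\infty$, then every double word kills $t_n$, but $t_nY_{2q-1}=-e_nX^{2q}\neq 0$.
If $2q\le\ell<\infty$, then every double word kills $u=e_nX^{\ell-2q}$, but $uY_{2q-1}=-e_{n+1}\neq 0$.
Therefore $\ell\le 2q-1$.

The values $2q-1$ and $2q-2$ are allowed, so suppose $\ell\le 2q-3$.
Parts (b) and (c) of Lemma~\ref{lemma:relations} give $1-\ell=2$ in $\F$, whether $p$ is odd or even.
Hence $p$ divides $\sigma=2q-1-\ell$, and $2\le\sigma\le q$.
Part (a) gives $\binom{j}{\ell-1}=0$ for $\ell<j\le 2q-3$.
If $\sigma$ were not a power of $p$, then, with $\pi$ as in~\eqref{eq:Lucas}, we would have $\sigma-\pi\ge 2$.
Then $j=2q-2-\pi$ would lie in that range, contradicting~\eqref{eq:Lucas}.
Thus $\ell$ has one of the stated values.
In particular, either $\ell=q-1$ or $\ell\ge q+1$.

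If $\ell_{n+1}=q-1$, then Lemma~\ref{lemma:relations}(a) with $i=q-1$ gives $\beta_{n+1}=-1$.
So assume $\ell_{n+1}\ge q$, possibly infinite.

If $\ell=q-1$, then $t_nY_{q-1}$ lies in $L_{d_{n+1}+1}$, which $y$ centralizes.
Lemma~\ref{lemma:cross} gives
\[
0=t_nY_{q-1}Y=t_nYY_{q-1}=-e_nXY_{q-1}=-(1+\beta_{n+1})e_{n+1}X^2.
\]

If $\ell\ge q+1$, then the letters of a double word applied to $e_n$ act in degrees at most $d_{n+1}+q-2$.
A nonzero result would require the two letters $Y$ to act in degrees $d_{n+1}-1$ and $d_{n+1}$, but $w_{n+1}Y^2=0$.
Hence, again by Lemma~\ref{lemma:cross},
\[
0=e_nY_{2q-1}=-(1+\beta_{n+1})e_{n+1}X^{2q-\ell}.
\]
In both cases the exponent of $X$ is less than $\ell_{n+1}$, and so $\beta_{n+1}=-1$.
\end{proof}

\begin{cor}\label{cor:minus}
We have $\theta(L)\ge q-3$, with equality if $p$ is odd.
\end{cor}

\begin{proof}
By~\eqref{eq:theta} we need only show that $\ell_1=q-1$ when $p$ is odd.
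Otherwise $\ell_1\ge q+1$.
Take $c=(3q-3)/2$ and $a=(q-3)/2$.
Then Lemma~\ref{lemma:cross} and Lucas' theorem give the contradiction
$0=[y_cy_c]=\pm\binom{c+1}{a+1}e_1X^q=\pm e_1X^q$.
\end{proof}

\section{The earliest diamond of finite type}\label{sec:finite}

We keep the hypotheses of Section~\ref{sec:minus}.
We now know that $x=t_0$ and the elements $e_nX^j$, for $n\ge 0$ and $0\le j\le\ell_n$, form a basis of $L$.
For $n\ge 1$ the diamond $L_{d_n}$ has type $\alpha_n^{-1}$.

Define a linear map $D$ by $t_nD=e_n$ for $n\ge 0$, and let it kill the other basis elements.
Because $\beta_n=-1$ for all $n$, evaluation on the basis gives
\[
XD-DX=Y,\qquad YD=DY=0.
\]
These are the Leibniz rules for products with $x$ and with $y$, and so $D$ is a derivation.
The former also implies $-Y_{i-1}=\sum_j(-1)^j\binom{i}{j}X^jDX^{i-j}$ for $i\ge 1$.
In particular, we have the inner derivations
\begin{gather*}
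Z=-Y_{q-2}=\sum_{j=0}^{q-1}X^jDX^{q-1-j},\qquad
U=-Y_{q-1}=DX^q-X^qD,\\
W=-\ad t_1=\sum_{j=0}^{q-1}X^jDX^{2q-1-j}-\sum_{j=q}^{2q-1}X^jDX^{2q-1-j}.
\end{gather*}
Call an index $n\ge 1$ {\em short} if $\ell_n=q-1$, and {\em long} otherwise, in which case $\ell_n\ge q+1$.
For short $n$ we find
\begin{equation}\label{eq:shift}
e_nZ=e_{n+1},\qquad w_nZ=w_{n+1},\qquad t_nZ=t_{n+1}+\alpha_ne_{n+1}.
\end{equation}
For long $n$ we have $e_nZ=0$.
Also, $y_{q-1}Z=e_1$.

\begin{lemma}\label{lemma:regular}
If $a$ is minimal with $\alpha_a\neq 0$, then every index $n$ with $1\le n<a$ is short.
\end{lemma}

\begin{proof}
Suppose not, and let $c$ and $b$ be the smallest and the largest long index below $a$.
Then $a\ge 2$, so $\alpha_1=0$ and $Y_{2q-1}=0$.
Since $t_{a-1}X=0$, we obtain
\[
0=-t_{a-1}Y_{2q-1}=t_{a-1}DX^{2q}=\alpha_ae_aX^{2q-\ell_{a-1}}.
\]
Hence $\ell_{a-1}+\ell_a<2q$, and so $a-1$ and $a$ are short.
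Thus $m=a-b\ge 2$, and all of $b+1,\ldots,a$ are short.

Let $v=e_bX^{\ell_b-q-1}$.
Then $vX^{q+1}=t_{b+1}$, and $t_{b+1}X=0$ because $b+1<a$.
The formulas for $Z$, $U$ and $W$ yield
\[
vZ=vXZ=vU=0,\qquad vXU=-e_{b+1},\qquad vW=-e_{b+1}X^{q-2}=-w_{b+2}.
\]
For $g\in L$ we have $\ad(gZ^i)=\sum_j(-1)^j\binom{i}{j}Z^j(\ad g)Z^{i-j}$.
On $v$ and on $vX$ only the term $j=0$ contributes.

Suppose first that $m>c$.
By~\eqref{eq:shift} we have $y_{q-1}Z^{c+1}=e_cZ=0$.
Letting this element act on $vX$, and noting that $b+1,\ldots,b+c+1$ are short, we reach the contradiction
\[
0=vXUZ^{c+1}=-e_{b+1}Z^{c+1}=-e_{b+c+2}.
\]

Now suppose that $m\le c$.
Then $1,\ldots,m-1$ are short and $\alpha_1=\cdots=\alpha_m=0$.
Hence $t_{m-1}=t_1Z^{m-2}$, and $t_{m-1}U=e_{m-1}X^q=t_mX=0$.
Thus $H=\ad t_{m-1}$ commutes with $U$.
However,
\[
vH=-vWZ^{m-2}=w_{b+2}Z^{m-2}=w_a,
\]
and so $0=vUH=vHU=-w_aX^qD=-\alpha_ae_{a+1}$, which is again a contradiction.
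\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Suppose $\alpha_n=0$ for all $n$, and form $M=L\oplus\F z$ with $[uz]=uD$ for $u\in L$.
Then $[xz]=e_0$, and each term of the sequence
\[
e_0,\ e_0X,\ \ldots,\ t_1,\ e_1,\ e_1X,\ \ldots,\ t_2,\ e_2,\ \ldots
\]
is sent to the next by one of $x$ and $z$, and is centralized by the other.
Giving $x$ and $z$ degree one makes $M$ a graded Lie algebra of maximal class, with two-step centralizers $\F z$ and $\F x$.
This is case~(a), and recovers the correspondence of~\cite{CM}.

Otherwise let $a$ be minimal with $\alpha_a\neq 0$.
By Lemma~\ref{lemma:regular}, $L$ has diamonds of type $\infty$ in the degrees $j(q-1)+1$ for $2\le j\le a$,
followed by one of finite type in degree $(a+1)(q-1)+1$.
Two results are known about this pattern in odd characteristic.
First, it forces $a=p^s$ for some $s\ge 0$~\cite[Theorem~5.3]{AM:finite}.
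Second, for each $s\ge 0$ exactly one thin Lie algebra with second diamond $L_{2q-1}$ has this pattern, and its diamonds are those described in~(b).
For $s=0$ this is due to Caranti and Mattarei~\cite{CM}.
For $s>0$ uniqueness is due to Avitabile, see~\cite[Theorem~4.1]{AM:finite}, and the algebra is constructed in~\cite{AM:mixed}.
\end{proof}

\section{Second diamond in degree $q$}\label{sec:nott}

In this section $p$ is odd and $k=q\ge 5$.
Thus $\ell_0=q-1$, and $\beta_1=-1/2$ by~\eqref{eq:beta1}.
Replacing $x$ with $x+\lambda y$ preserves $e_n$, $\ell_n$ and $\beta_n$, and adds $\lambda(1+\beta_n)$ to $\alpha_n$.
As is customary, we use this to arrange $\alpha_1=0$.
Then the derivation $X^q$ kills $x$ and $y$, and hence vanishes.
Therefore $s_n=q-\ell_n$ is a nonnegative integer for every $n$.

\begin{lemma}\label{lemma:nott}
For every $n$ the following hold.
\begin{itemize}
\item[(a)] We have $s_n\le 3$.
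\item[(b)] If $s_n=0$ then $\beta_{n+1}=0$. If $s_n=2$ then $\beta_n=0$.
If $s_n=3$ then $\beta_n=-1/2$ and $\beta_{n+1}=-2$.
\item[(c)] We have $e_nX^{q-3}\neq 0$ and $\alpha_n=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $n$ is minimal with $\ell=\ell_n\le q-4$.
Then Lemma~\ref{lemma:relations}(a) applies for $\ell\le i\le q-3$.

If $\ell$ is odd then $\beta_n=0$, and so $\binom{i}{\ell-1}=0$ in that range.
Taking $i=\ell$ shows that $p$ divides $\sigma=q-\ell$.
Since $\sigma$ is even it is not a power of $p$, and $i=q-1-\pi$ contradicts~\eqref{eq:Lucas}.

If $\ell$ is even then $\beta_n(\ell-1)=2$ and $2\beta_{n+1}=\ell-1$.
Taking $i=q-3$ gives $-\binom{\ell+1}{2}=\beta_n\binom{\ell}{2}=\ell$, that is, $\ell(\ell+3)=0$ in $\F$.
Here $q>5$, so $Y^2=YXY=0$ by~\cite{Mat:sandwich}, and hence $\ell_{n+1}\ge 3$.
Thus $y$ centralizes $w_nY_{\ell+1}\in L_{d_{n+1}+1}$, and Lemma~\ref{lemma:cross} gives
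\[
0=w_nYY_{\ell+1}=-\left(\binom{\ell+1}{2}-\beta_{n+1}(\ell+1)\right)e_{n+1}X^2=-\frac{\ell+1}{2}\,e_{n+1}X^2.
\]
So $\ell=-1$ in $\F$, against $\ell(\ell+3)=0$.
This proves~(a).

If $s_n=0$ then $t_{n+1}=e_nX^q=0$, whence $\alpha_{n+1}=\beta_{n+1}=0$.
The rest of~(b) follows from Lemma~\ref{lemma:relations}.

That $e_nX^{q-3}\neq 0$ is clear if $s_n\le 2$.
If $s_n=3$ this element is $t_{n+1}$, which is nonzero because $\beta_{n+1}\neq 0$.
Finally, if $s_n>0$ then $0=e_nX^q=\alpha_{n+1}e_{n+1}X^{s_n}$.
This gives $\alpha_{n+1}=0$ unless $q=5$ and $s_n=3$.
In that case $\beta_{n+1}=-2$ differs from $0$ and $-1/2$, so $\ell_{n+1}\ge 4$ by~(b), and the same conclusion holds.
\end{proof}

It remains to decide when $s_n=3$ occurs, and we do so by expressing the multiplication through differential operators.
Let $\cO$ be the algebra of divided powers with basis $\xi^{(i)}$ for $0\le i<q$, where $\xi^{(i)}\xi^{(j)}=\binom{i+j}{i}\xi^{(i+j)}$.
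Write $f'=\partial f$ for the derivation $\xi^{(i)}\mapsto\xi^{(i-1)}$.
Define linear maps $f\mapsto\el{f}{n}$ from $\cO$ to $L$ by $\el{\xi^{(q-1-j)}}{n}=e_nX^j$.
Then $\el{f}{n}X=\el{f'}{n}$, and $\el{\xi^{(i)}}{n}\neq 0$ for $2\le i<q$.
We claim that $[\el{f}{n}\el{g}{0}]=\el{\Phi_n(f,g)}{n+1}$, where
\[
\Phi_n(f,g)=(1+\beta_{n+1})(\partial^{s_n}f)g+\beta_{n+1}(\partial^{s_n-1}f)g',
\]
the second term being absent if $s_n=0$.
For $g=\xi^{(q-1)}$ this just describes the action of $y$, because $\xi\xi^{(q-2)}=-\xi^{(q-1)}$ and $\alpha_{n+1}=0$.
If it holds for some $g$ and all $f$, then applying the derivation $X$ shows that it holds for $g'$ and all $f$.
The claim follows.

Set $\{f,g\}=f'g-fg'$ and $\Omega(f,g)=f'''g+2f''g'$.
Then $\Phi_0(f,g)=\frac12\{f,g\}$, and $\Phi_n=-\Omega$ when $s_n=3$.
In particular, for $u\in L$ we have
\begin{equation}\label{eq:two}
[u\el{\{f,g\}}{1}]=2[u\el{f}{0}\el{g}{0}]-2[u\el{g}{0}\el{f}{0}].
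\end{equation}
The elements $\{f,g\}$ span $\cO$, because $\{f,1\}=f'$ and $\{\xi,\xi^{(q-1)}\}=2\xi^{(q-1)}$.
We also need the identity
\begin{equation}\label{eq:Omega}
\Omega(\{f,g\},h)+\Omega(\{g,h\},f)+\Omega(\{h,f\},g)=0.
\end{equation}
Indeed, its first term equals
\[
(f''''g-fg'''')h+2(f''g'-f'g'')h'+2(f'''g'-f'g''')h+2(f'''g-fg''')h'.
\]
The cyclic sums of these four summands are multiples of $3\times 3$ determinants.
The first two have a repeated column, and the last two cancel.

\begin{lemma}\label{lemma:late}
If $s_1\neq 3$, then $s_n\neq 3$ for all $n$.
\end{lemma}

\begin{proof}
Since $\beta_1\neq 0$ we have $s_1\le 1$, and hence
\begin{equation}\label{eq:early}
[\el{\xi^{(2)}}{1}\el{\xi^{(q-1)}}{0}]=e_1X^{q-3}Y=0.
\end{equation}
Suppose $n\ge 2$ is minimal with $s_n=3$.
Then $\beta_n=-1/2$, so $s_{n-1}\in\{1,2\}$ and $\Phi_{n-1}(\phi,g)=\frac12\{\partial^{s_{n-1}-1}\phi,g\}$.
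From~\eqref{eq:two} and~\eqref{eq:Omega} we obtain, for all $\phi,f\in\cO$,
\begin{equation}\label{eq:last}
[\el{\phi}{n-1}\el{f}{1}]=\el{\Omega(f,\partial^{s_{n-1}-1}\phi)}{n+1}.
\end{equation}
Now let $u=\el{\psi}{n-2}$, with $\psi$ to be chosen, and put $P(g)=\partial^{s_{n-1}-1}\Phi_{n-2}(\psi,g)$.
By~\eqref{eq:two} and~\eqref{eq:last},
\begin{align*}
[u\el{\{f,g\}}{1}]&=\el{\{P(f),g\}-\{P(g),f\}}{n},\\
[u\el{g}{0}\el{f}{1}]&=\el{\Omega(f,P(g))}{n+1}.
\end{align*}

Suppose first that $s_{n-1}=2$ or $\beta_{n-1}\neq 0$.
Choosing $\psi=\xi^{(s_{n-2})}$ or $\psi=\beta_{n-1}^{-1}\xi^{(s_{n-2}-1)}$, respectively, we get $P(g)=g'$.
Then $[u\el{f}{1}]=\el{f'}{n}$ for all $f$, and so
\[
[u[\el{f}{1}\el{g}{0}]]=-\el{\Omega(f',g)+\Omega(f,g')}{n+1}.
\]
For $f=\xi^{(2)}$ and $g=\xi^{(q-1)}$ this equals $-2e_{n+1}X^2\neq 0$, against~\eqref{eq:early}.

Therefore $s_{n-1}=1$ and $\beta_{n-1}=0$.
Then $P(g)=hg$, where $h=\partial^{s_{n-2}}\psi$ can be any $\xi^{(i)}$ with $i\le q-3$.
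Now $[u\el{f}{1}]=\el{2hf}{n}$ for all $f$, and so
\[
[u[\el{f}{1}\el{g}{0}]]=-\el{2\Omega(hf,g)+\Omega(f,hg)}{n+1}.
\]
If $p>3$, take $h=1$ and $f,g$ as before.
The result is $-6e_{n+1}X\neq 0$, against~\eqref{eq:early}.
If $p=3$ then $q\ge 9$, and we take $h=\xi^{(5)}$.
When $s_1=1$ we have $[\el{1}{1}\el{1}{0}]=0$, which yields $\el{h'''}{n+1}=0$.
When $s_1=0$ we have $[\el{1}{1}\el{\xi}{0}]=[\el{\xi}{1}\el{1}{0}]$, which yields $\el{h''}{n+1}=0$.
Both conclusions are false.
\end{proof}

\begin{lemma}\label{lemma:exception}
Suppose $s_1=3$.
Then either $p=3$ and $s_n=3$ for all $n\ge 1$, or $q=5$ and $(s_1,s_2,\ldots)=(3,1,3,1,\ldots)$.
In each case $L$ is determined by $q$ up to isomorphism.
\end{lemma}

\begin{proof}
We have $\el{1}{1}=\el{\xi}{1}=0$, and hence $\el{1}{0}$ commutes with $\el{g}{0}$ for $g=\xi$ and $g=\xi^{(2)}$.
Suppose $s_n=3$.
Letting these commutators act on $\el{\phi}{n}$, and writing $h=\phi''$, we obtain
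\begin{equation}\label{eq:commute}
\el{\Phi_{n+1}(h'g+2hg',1)-\Phi_{n+1}(h',g)}{n+2}=0.
\end{equation}
Since $\beta_{n+1}=-2$, Lemma~\ref{lemma:nott} excludes $s_{n+1}=2$, and allows $s_{n+1}=3$ only for $p=3$.
If $s_{n+1}=0$ then~\eqref{eq:commute} reads $\el{2hg'}{n+2}=0$, which fails for $g=\xi$ and $h=\xi^{(2)}$.

If $s_{n+1}=1$, then with $\beta=\beta_{n+2}$ it reads
\[
\el{(3+2\beta)h'g'+2(1+\beta)hg''}{n+2}=0.
\]
Taking $g=h=\xi^{(2)}$ gives $3\beta=-4$, so $p\neq 3$ and $3+2\beta=1/3$.
Taking $g=\xi$ and $h=\xi^{(q-3)}$ then gives $e_{n+2}X^3=0$.
Hence $q=5$ and $s_{n+2}\ge 2$, and in fact $s_{n+2}=3$ because $\beta\neq 0$.

The first assertion follows by induction.
Lemma~\ref{lemma:nott} then determines every $\alpha_n$ and $\beta_n$.
\end{proof}

We now show that the possibility in characteristic three does occur.
Lie brackets peculiar to that characteristic and built from Wronskians were studied by Dzhumadil'daev~\cite{Dzh},
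and the one we use is of that kind.

\begin{lemma}\label{lemma:existence}
Let $p=3$, and let $q\ge 9$ be a power of $3$.
There is a thin Lie algebra $E(q)$ whose diamonds have degrees $1$ and $q+j(q-3)$ for $j\ge 0$.
\end{lemma}

\begin{proof}
Define $f*g=\{f,g\}''$ on $\cO$.
Since $2=-1$ we have $(f*g)*h=\Omega(\{f,g\},h)''$.
Hence $*$ is a Lie bracket by~\eqref{eq:Omega}, and $\partial$ is a derivation of it.
Extend the Lie algebra $\cO\otimes T\F[T]$ by an element $x$ acting as $\partial$.
It is graded by giving $x$ degree one and $\xi^{(i)}T^n$ degree $n(q-3)+3-i$.
Let $E(q)$ be generated by $x$ and $y=\xi^{(q-1)}T$.
We have
\[
1*\xi^{(q-1)}=-\xi^{(q-4)},\qquad \xi*\xi^{(q-1)}=-\xi^{(q-3)},
\]
and $\xi^{(i)}*\xi^{(q-1)}=0$ for $i\ge 2$.
Thus $E(q)$ has a basis consisting of $x$, the elements $\xi^{(i)}T$ with $i<q$, and the elements $\xi^{(i)}T^n$ with $n\ge 2$ and $i\le q-3$.

Its two-dimensional components past the first are spanned by $T^n$ and $\xi^{(q-3)}T^{n+1}$, for $n\ge 1$.
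The former element is centralized by $x$ but not by $y$, and the latter by $y$ but not by $x$.
Also, $x$ maps each one-dimensional component to a nonzero subspace of the next,
and $x,y$ map $\xi T^n$ to a basis of the next.
The covering property follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=2q-1$ is Corollary~\ref{cor:minus}, so let $k=q>5$.
If $s_1\neq 3$, then Lemmas~\ref{lemma:nott} and~\ref{lemma:late} give $\theta_n\ge q-3$ for all $n$, with equality for $n=0$.
Hence $\theta(L)=q-3$.
If $s_1=3$, then $p=3$ and $L\cong E(q)$ by Lemmas~\ref{lemma:exception} and~\ref{lemma:existence},
and~\eqref{eq:theta} gives $\theta(L)=q-5$.
\end{proof}

\begin{rem}\label{rem:five}
The same argument applies when $k=p=5$.
It shows that $\theta(L)=2$, and so $[Lyy]=0$, except for a single algebra.
That must be the algebra of type $A_2$ constructed in~\cite{CMNS}, whose diamonds have degrees congruent to $\pm 1$ modulo $6$.
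Thus, in characteristic five it is the only thin Lie algebra with $\dim(L_3)=1$ in which $y$ is not a sandwich element.
This includes the assertion, stated without proof in~\cite{Mat:sandwich}, that $[L_7y]=0$ implies $[Lyy]=0$ when $k=p=5$.
\end{rem}

\begin{thebibliography}{CMNS96}

\bibitem[ACM26]{ACM}
M.~Avitabile, A.~Caranti and S.~Mattarei,
\emph{Classification of Nottingham algebras},
arXiv:2603.03982.

\bibitem[AJ01]{AJ}
M.~Avitabile and G.~Jurman,
\emph{Diamonds in thin Lie algebras},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{4} (2001), 597--608.

\bibitem[AJM08]{AJM}
M.~Avitabile, G.~Jurman and S.~Mattarei,
\emph{The structure of thin Lie algebras up to the second diamond},
arXiv:0812.1250.

\bibitem[AM05]{AM:mixed}
M.~Avitabile and S.~Mattarei,
\emph{Thin Lie algebras with diamonds of finite and infinite type},
J. Algebra \textbf{293} (2005), 34--64.

\bibitem[AM09]{AM:finite}
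M.~Avitabile and S.~Mattarei,
\emph{Diamonds of finite type in thin Lie algebras},
J. Lie Theory \textbf{19} (2009), 483--505.
Statements and numbering are quoted from arXiv:math/0511256.

\bibitem[AM20]{AM:distances}
M.~Avitabile and S.~Mattarei,
\emph{Diamond distances in Nottingham algebras},
arXiv:2011.05491.

\bibitem[CJ99]{CJ}
A.~Caranti and G.~Jurman,
\emph{Quotients of maximal class of thin Lie algebras. The odd characteristic case},
Comm. Algebra \textbf{27} (1999), 5741--5748.

\bibitem[CM99]{CM}
A.~Caranti and S.~Mattarei,
\emph{Some thin Lie algebras related to Albert--Frank algebras and algebras of maximal class},
J. Austral. Math. Soc. Ser. A \textbf{67} (1999), 157--184.

\bibitem[CMNS96]{CMNS}
A.~Caranti, S.~Mattarei, M.~F.~Newman and C.~M.~Scoppola,
\emph{Thin groups of prime-power order and thin Lie algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{47} (1996), 279--296.

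\bibitem[Dzh05]{Dzh}
A.~S.~Dzhumadil'daev,
\emph{$n$-Lie structures generated by Wronskians} (Russian),
Sibirsk. Mat. Zh. \textbf{46} (2005), no.~4.

\bibitem[Mat20]{Mat:chains}
S.~Mattarei,
\emph{Constituents of graded Lie algebras of maximal class and chain lengths of thin Lie algebras},
arXiv:2011.04110.

\bibitem[Mat21]{Mat:sandwich}
S.~Mattarei,
\emph{A sandwich in thin Lie algebras},
arXiv:2102.12662.

\end{thebibliography}

\end{document}
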